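# The stable genus of a homology class in a 4-manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let X be a closed oriented 4-manifold with arbitrary fundamental group. We decide when a class in H₂(X) is represented, after adding copies of S²×S², by an embedded surface of prescribed genus and with prescribed map on π₁. The genus zero case proves a conjecture of Bohr and replaces his bordism obstruction by a count of double points. In general, the stable minimal genus of a class is the minimal genus of its image in H₂(π₁X) or one more, and we determine which.

## 1. Introduction

Throughout, X is a closed connected oriented 4-manifold, Π = π₁X, and u: X → BΠ classifies the universal cover. The manifold may be smooth or topological, and embeddings are smooth or locally flat accordingly. The letter Σ denotes a closed connected oriented surface of genus g. Homology is integral unless coefficients are shown.

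Put X_k = X # k(S²×S²) and regard H₂(X) as a summand of H₂(X_k). The *stable genus* sg(ξ) of ξ ∈ H₂(X) is the least genus of a connected embedded surface representing ξ in some X_k.

The class ξ is *ordinary* if w₂(X) + PD(ξ) ∈ H²(X;ℤ/2) is nonzero on some sphere. Otherwise ξ is *spherically characteristic*, and

$$w_2(X)+PD(\xi)=u^*w$$

for a unique w ∈ H²(Π;ℤ/2), the *type* of ξ. Type 0 means characteristic. In that case put

$$\rho(\xi)=\tfrac18(\xi\cdot\xi-\sigma(X))+\mathrm{ks}(X)\in\mathbb Z/2 ,$$

where ks is the Kirby–Siebenmann invariant.

### Previous results

For simply connected X, a characteristic class has sg(ξ) = 0 exactly when ρ(ξ) = 0. This is due to Kervaire–Milnor [KM] and Freedman–Kirby [FK]. Lee and Wilczyński [LW] treated the topological case and its destabilisation. See [Co, Pe] for recent work in the simply connected setting.

For general Π and spherical ξ, the best results are Bohr's.

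- Ordinary classes have sg(ξ) = 0 [B2, Theorem 3]. Characteristic classes have sg(ξ) = 0 exactly when ρ(ξ) = 0 [B1, Theorem 3].
- A class of type w ≠ 0 is stably represented by a π₁-null surface exactly when an obstruction in a quotient of a 4-dimensional bordism group vanishes [B2, Theorem 7]. Equivalently, *some* immersed sphere in the class has vanishing invariant μ, defined below [B1, Proposition 1].
- Bohr conjectured that for w ≠ 0 a π₁-null representative always gives sg(ξ) = 0 [B2, B3]. He proved this when ξ·ω = 1 for some spherical class ω [B2, Theorem 6], and when w is nonzero on a subgroup of order two [B3, Theorem 4].

Later work fixes a homotopy class rather than a homology class. A sphere is stably homotopic to an embedding exactly when its Wall and Schneiderman–Teichner invariants vanish [ST; Sc, Corollary 1]. Kasprowski, Powell, Ray and Teichner [KPRT] decide when a surface is homotopic to a locally flat embedding, assuming dual spheres and a good fundamental group.

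To my knowledge, Bohr's conjecture has remained open, and the stable genus of non-spherical classes has not been determined.

### New results

Call a map f: Σ → X *realisable in X_k* if some embedding Σ → X_k represents f_*[Σ] and induces the same homomorphism π₁Σ → Π, up to conjugation. Call f *stably realisable* if this holds for some k.

We may take f to be a generic immersion. If X is only topological, we use a smooth structure on the complement of a point [FQ, §8.2], and all smooth constructions take place there.

For each double point of f, join its two preimages by a path in Σ. The image of this path is a loop in X. Let μ(f) ∈ H₁(Π;ℤ/2) be the sum of these loops. It is well defined modulo f_*H₁(Σ;ℤ/2), and for spheres it is the invariant of [B1]. If f_*[Σ] has type w, define

$$\kappa(f)=[\mu(f)]\in\frac{H_1(\Pi;\mathbb Z/2)}{f_*H_1(\Sigma;\mathbb Z/2)+w\cap H_3(\Pi;\mathbb Z)} .$$

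Let r(f) be the rank of f_*: H₁(Σ;ℤ/2) → H₁(Π;ℤ/2).

**Theorem A.** *Let f: Σ → X be a generic immersion and let ξ = f_\*[Σ].*

*(a) If ξ is ordinary, then f is stably realisable.*

*(b) If ξ has type w ≠ 0, then f is stably realisable if and only if κ(f) = 0.*

*(c) If ξ is characteristic, then r(f) ≤ g, and f is stably realisable if and only if ρ(ξ) = 0 or r(f) < g.*

*In all cases sg(ξ) ≤ g + 1.*

**Corollary B (Bohr's conjecture).** *Let ξ be spherical of type w ≠ 0, and let f be any generically immersed sphere representing ξ. The following are equivalent.*

1. *ξ is stably represented by an embedded sphere.*
2. *ξ is stably represented by a π₁-null embedded surface.*
3. *μ(f) ∈ w ∩ H₃(Π;ℤ).*

Let h(ξ) be the least genus of a map Σ → BΠ representing u_*ξ. It depends only on Π and u_*ξ.

**Corollary C.** *For every ξ ∈ H₂(X), the stable genus is h(ξ) or h(ξ) + 1. It is h(ξ) + 1 in exactly two cases:*

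- *ξ has type w ≠ 0, and κ(f) ≠ 0 for every generic immersion f of genus h(ξ) representing ξ;*
- *ξ is characteristic, ρ(ξ) = 1, and every map Σ → BΠ of genus h(ξ) representing u_\*ξ has rank h(ξ) on H₁(–;ℤ/2).*

*The function sg is preserved by orientation-preserving homotopy equivalences between manifolds with equal Kirby–Siebenmann invariants.*

Under Bohr's original hypothesis we also bound the number of stabilisations, in the topological category. "Good" is meant in the sense of Freedman and Quinn, and includes finite and solvable groups.

**Theorem D.** *Suppose that f is stably realisable, Π is good, and ξ·ω = 1 for some spherical class ω. If Π is generated by f_\*π₁Σ and d further elements, then f is realised by a locally flat embedding in X_d.*

Section 7 shows that both values in Corollary C occur for every value of h. It also gives an obstructed spherical class with Π = (ℤ/2)².

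Bohr uses bordisms between 4-manifolds, and needs ω in order to apply Kreck's stable classification. We instead use 3-dimensional bordisms between surfaces and realise them ambiently, one handle at a time. This requires no control of the complement. The 2-handle step extends the surgery of [FK], the induced spin structures follow [KT], and the twisting by w follows [Te].

## 2. The invariant κ is an obstruction

Let ξ have type w. Let x ∈ H¹(Π;ℤ/2) be a nonzero class such that xw vanishes on H₃(Π;ℤ). Put Y = X_k, and write u also for its classifying map. Let π: Ŷ → Y be the double cover given by x, let t be its deck transformation, and let û: Ŷ → B(ker x) lift u.

**Lemma 1.** *If ζ, ζ′ ∈ H₂(Ŷ) satisfy π_\*ζ = π_\*ζ′ = ξ and û_\*ζ = û_\*ζ′, then ζ·tζ ≡ ζ′·tζ′ mod 4.*

*Proof.* Let ℤ⁻ denote the integers twisted by x. The coefficient sequence 0 → ℤ⁻ → ℤ[ℤ/2] → ℤ → 0, with first map 1 ↦ 1 − t, gives a natural exact sequence

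$$H_3(Y)\xrightarrow{\partial}H_2(Y;\mathbb Z^-)\xrightarrow{\iota}H_2(\hat Y)\xrightarrow{\pi_*}H_2(Y).$$

Modulo 2, the map ∂ is cap product with x. The map ι is Poincaré dual to π*: H²(Y;ℤ⁻) → H²(Ŷ).

Write z = ζ′ − ζ = ι(y), and let ȳ be the reduction of y modulo 2. Then

$$tz=-z,\qquad z\cdot z=2\,y\cdot y,\qquad \zeta\cdot z\equiv\xi\cdot\bar y \pmod 2 .$$

Here y·y is the integer defined by the pairing ℤ⁻⊗ℤ⁻ → ℤ. By the Wu formula,

$$\tfrac12(\zeta'\cdot t\zeta'-\zeta\cdot t\zeta)=-\zeta\cdot z-y\cdot y\equiv \xi\cdot\bar y+\langle w_2(Y),\bar y\rangle=\langle w,u_*\bar y\rangle \pmod 2 .$$

Since û_*z = 0, the same exact sequence for BΠ gives u_*y = ∂c for some c ∈ H₃(Π;ℤ). Hence ⟨w, u_*ȳ⟩ = ⟨xw, c⟩ = 0. ∎

Suppose also that f\*x = 0, so that f has a lift f̂ to Ŷ. Put ζ = f̂_*[Σ]. A double point of f whose loop has x-value 1 gives two intersection points of f̂ with tf̂, of equal sign. The other double points give none. Therefore

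$$\langle x,\mu(f)\rangle=\tfrac12\,\zeta\cdot t\zeta \pmod 2. \tag{1}$$

**Proposition 2.** *If f is stably realisable, then κ(f) = 0. The same holds if Σ = S² and ξ is stably represented by a π₁-null embedding.*

*Proof.* The dual of the vector space containing κ(f) consists of the classes x such that f\*x = 0 and xw vanishes on H₃(Π;ℤ). Fix such an x ≠ 0, and let e be the given embedding.

The map e has a lift ê whose class ζ′ satisfies û_*ζ′ = û_*ζ. In the first case, choose ê by lifting a homotopy from uf to ue. In the second case both sides are zero.

Since e is an embedding, ê and tê are disjoint, so ζ′·tζ′ = 0. Lemma 1 and (1) give ⟨x, μ(f)⟩ = 0. ∎

## 3. Twisted spin surfaces

Let K be the 4-skeleton of BΠ, and deform u into K. Then π₂K = 0, and K has the homology of Π in degrees at most 3.

Given w, choose an oriented vector bundle E over K with w₂(E) = w. It exists because the fibre BSpin(3) of BSO(3) → K(ℤ/2,2) is 3-connected. If w = 0, take E = 0.

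An *E-manifold* is a compact oriented manifold M with a map ψ: M → K and a spin structure on TM ⊕ ψ\*E. We call the latter its *structure*. When structures exist they form a torsor over H¹(M;ℤ/2), and they are carried along by homotopies of ψ. Let Ω_n be the bordism group of closed n-dimensional E-manifolds.

**Induced structures.** Let W ⊂ Z be a proper codimension-two submanifold, with both manifolds oriented, and let N be its normal bundle. There is an associated complex line bundle L_W over Z, with a section that vanishes transversely exactly along W. Its first Chern class is dual to W, and L_W|_W = N. For any map v: Z → K,

$$(TZ\oplus v^*E\oplus L_W)|_W=TW\oplus v^*E\oplus(N\oplus N).$$

The bundle N ⊕ N has a canonical spin structure, since the diagonal SO(2) → SO(4) lifts to Spin(4). So spin structures on the left side correspond to structures on W, compatibly with passage to boundaries.

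Away from W, the section trivialises L_W. A spin structure on TZ ⊕ v\*E ⊕ L_W therefore also gives a structure on Z∖W. This structure extends over no meridian disc, because the section winds once around each meridian.

**Relations in Ω₂.** Let C be the circle with its non-bounding spin structure and a constant map to K. Put A = [C×C] ∈ Ω₂. Then 2A = 0.

The map Ω₁ → H₁(K) is onto, and its kernel is generated by [C]. Indeed, if an E-manifold bounds an oriented surface over K, its structure extends over the complement of finitely many discs in that surface. Since two copies of C bound, multiplication by C induces a homomorphism

$$\tau:H_1(\Pi;\mathbb Z/2)\to\Omega_2/\langle A\rangle,\qquad \psi_*[J]\mapsto[J\times C].$$

Parts (ii) and (iii) of the next lemma are geometric forms of differentials in the spectral sequence of [Te].

**Lemma 3.**

*(i) For an E-surface (Σ,φ,s) and γ ∈ H₁(Σ;ℤ/2),*

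$$[\Sigma,\varphi,s+PD\gamma]\equiv[\Sigma,\varphi,s]+\tau(\varphi_*\gamma)\pmod A .$$

*(ii) τ(w ∩ c) = 0 for every c ∈ H₃(Π;ℤ).*

*(iii) If w ≠ 0, then A = 0.*

*Proof.* Let M be a compact oriented 3-manifold over K, and let J be a link in its interior. Suppose that M∖J has a structure extending over no meridian disc. Deform the map so that on a tubular neighbourhood J×D² it factors through J. The structure on J×S¹ is non-bounding on the S¹ factors, so it is the product of a structure on J with C. Removing the neighbourhood gives

$$[\partial M]=[J\times C]. \tag{2}$$

(i) Represent γ by embedded curves. Take M = Σ×[0,1] and J = γ×{1/2}. On M∖J, change the product structure by the class dual to γ×(1/2,1]. Now apply (2).

(ii) Represent c by a map ψ: M → K from a closed oriented 3-manifold. Choose an oriented link J dual to ψ\*w. Since M is spin, so is TM ⊕ ψ\*E ⊕ L_J. This gives a structure on M∖J as above, and (2) yields [J×C] = 0. Finally, ψ_*[J] = w ∩ c modulo 2.

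(iii) Choose a map to K from a closed connected surface B, possibly non-orientable, on which w is nonzero. Let M be the unit circle bundle of det(TB) ⊕ ℝ, mapped to K through B. Then M is orientable, and the pullback of w is dual to a fibre J. As in (ii), we get [J×C] = 0 for some structure on J. The map to K is constant on J.

The circle bundle has a section, whose dual class in H¹(M;ℤ/2) is nonzero on J. After changing the structure on M∖J by this class if necessary, we have J = C. Thus A = 0. ∎

## 4. Realising bordisms of surfaces

Fix ξ. If ξ has type w, a *configuration* consists of:

- a manifold Y = X_j;
- a closed connected oriented surface F ⊂ Y representing ξ;
- a map v: Y → K homotopic to the collapse Y → X followed by u;
- a spin structure 𝔰 on TY ⊕ v\*E ⊕ L_F.

Such an 𝔰 always exists, by the definition of the type. It makes F an E-surface. If ξ is ordinary, we omit E and 𝔰, and "bordism" means oriented bordism over K.

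**Proposition 4.** *Suppose that the surface of a configuration is bordant to (Σ,φ,s), or to (Σ,φ) in the ordinary case. Then (Σ,φ,s), respectively (Σ,φ), is isomorphic to the surface of a configuration.*

*Proof.* Let (W,ψ) be the bordism. After interior connected sums, W is connected. It is then built from F×I by attaching 1-handles followed by 2-handles, and all intermediate surfaces are connected. By induction we may assume that there is just one handle.

We will embed W properly in a cobordism Z starting at Y, and extend v and 𝔰 over Z so that they induce the given data on W. The other end of (Z,W) will be the new configuration.

**A 1-handle.** Extend the core of the handle down to F = F×0. Let W₀ be the union of F and this core. It is a deformation retract of W.

Since v is an isomorphism on π₁, there is an embedded arc in Y with the same endpoints as the core, whose image under v is homotopic rel endpoints to the image of the core under ψ. By general position the arc meets F only at its ends, and normally there. Thicken it to a 3-dimensional 1-handle with the prescribed attaching discs. The trace of this ambient surgery is a proper embedding e: W → Z = Y×I.

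By the choice of arc, v extends to a map v_Z: Z → K with v_Z∘e = ψ on W₀. Extend 𝔰 over Z. Over W₀ we now have two spin structures on TW ⊕ ψ\*E, the given one and the induced one. They agree on F, so they differ by an element of H¹(W₀,F;ℤ/2) = ℤ/2.

Let θ be the diffeomorphism of W that rotates the D² factor of the handle D¹×D² through one full turn as one moves along D¹. It fixes W₀ pointwise, and its derivative along the core generates π₁SO(3). Replacing e by e∘θ therefore changes the difference of the two structures. So we may assume that they agree.

Finally, deform v_Z relative to (Y×0) ∪ e(W₀) until v_Z∘e = ψ on all of W. The other end of (Z, e(W)) is the required configuration.

**A 2-handle.** Let γ ⊂ F be the attaching circle. The map v|γ is null-homotopic, so γ bounds a singular disc D in Y. A trivialisation of L_F over D frames the normal bundle of F along γ.

Use this framing to thicken the handle D²×D¹ of W to a 5-dimensional 2-handle D²×D¹×D² attached to Y×I. This gives a cobordism Z that contains W as a proper submanifold. It deformation retracts to (Y×0) ∪ W, so v ∪ ψ extends to a map v_Z: Z → K.

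Let S be the singular sphere in Z formed by D and the core of the handle. The trivialisations of L_W over these two discs agree along γ. Hence

$$\langle c_1(L_W),S\rangle=0. \tag{3}$$

We claim that D can be chosen so that also

$$\langle w_2(Z),S\rangle=0. \tag{4}$$

Suppose first that ξ has type w. Then 𝔰 and the structure on W agree over F. They therefore glue and extend to a spin structure on TZ ⊕ v_Z\*E ⊕ L_W. Since π₂K = 0, the bundle v_Z\*E is trivial over S. So (4) follows from (3), for any D.

Suppose now that ξ is ordinary. Up to a universal constant, ⟨w₂(Z),S⟩ is the difference between two trivialisations of TY|γ. One comes from the attaching framing, and the other extends over D. Adding a sphere α to D changes the first by ξ·α and the second by ⟨w₂(Y),α⟩, modulo 2. For some α these two numbers differ, so we can arrange (4).

It remains to identify the other end Y′ of Z and the class of its surface F′. The disc D gives a homotopy from γ to a small round circle. In dimension four, general position turns this homotopy into an isotopy. Thus, relative to Y×0, the manifold Z is the boundary connected sum of Y×I with a D³-bundle over S² whose zero section is homotopic to S. By (4) this bundle is trivial. Hence Y′ ≅ Y # (S²×S²).

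Collapsing the bundle gives a retraction R: Z → Y, whose restriction to Y′ is the usual collapse. We have Z ≃ Y ∨ S². By (3), c₁(L_W) = R\*PD(ξ), since the two classes agree on Y and on S. Restricting to Y′ shows that F′ represents ξ ⊕ 0. Also v_Z ≃ v∘R, because π₂K = 0. So the other end is a configuration. ∎

## 5. Proof of Theorem A and its corollaries

### Resolving the double points

Around each double point p of f, choose a small ball B_p with coordinates in which the two oriented sheets are the complex axes of ℂ². At a negative double point these coordinates reverse the orientation of X. Deform u to be constant on each B_p, and put φ = u∘f.

Replace the two discs in B_p by an annulus given near the origin by z₁z₂ = δ, for small δ > 0. The result is an embedded connected surface F ⊂ X representing ξ. Let b_p be the core circle of the annulus at p.

**Proof of (a).** Oriented 2-dimensional bordism over K is H₂(K). So (F, u|F) is bordant to (Σ,φ), and Proposition 4 applies. ∎

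From now on ξ has type w, possibly zero. Complete F to a configuration, with induced structure s_F.

Perturb the double point loops to curves a_p ⊂ F such that a_p crosses b_p once and misses the other b_q. Put

$$a=\sum_p a_p\in H_1(F;\mathbb Z/2),\qquad m=u_*a .$$

Then m represents μ(f).

**Lemma 5.** *The structure s_F is non-bounding on every b_p. There is a structure s on (Σ,φ) with*

$$[F]\equiv[\Sigma,\varphi,s]+\tau(m)\pmod A. \tag{5}$$

*Proof.* Over B_p the bundle u\*E is trivialised. So is L_F, with section z₁z₂ − δ near the origin, or its conjugate if p is negative.

Parametrise b_p as √δ(e^{iϑ}, e^{−iϑ}). Its tangent direction is (ie^{iϑ}, −ie^{−iϑ}). The trivialisation of L_F frames the normal bundle of F by the vector (e^{iϑ}, e^{−iϑ}). These two vectors have constant complex determinant 2i, so the resulting frame of TX along b_p is homotopic to the constant frame.

The normal bundle and L_F carry the same frame along b_p. It follows that the tangent framing of TF along b_p is compatible with s_F. This is the non-bounding structure.

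The structure s_F + PD(a) is therefore bounding on every b_p. Abstract surgery on these circles gives an E-bordism from (F, u|F, s_F + PD(a)) to (Σ,φ,s), for some s. Lemma 3(i) now gives (5). ∎

By (5), we have [F] = [Σ,φ,s] + [J×C] for some closed 1-dimensional E-manifold J. After connected sums, J is a single circle. Applying Proposition 4 to Σ # (J×C) shows that sg(ξ) ≤ g + 1. Together with (a), this proves the last assertion of Theorem A.

**Proof of (b).** Necessity is Proposition 2. Conversely, suppose that m = φ_*γ + w ∩ c, with γ ∈ H₁(Σ;ℤ/2) and c ∈ H₃(Π;ℤ). Lemma 3 gives A = 0 and τ(m) = τ(φ_*γ). So (5) and Lemma 3(i) give

$$[F]=[\Sigma,\varphi,s+PD\gamma].$$

Proposition 4 completes the proof. ∎

### Characteristic classes

Here E = 0, so structures are spin structures. A spin structure s on a surface has a quadratic form q_s, which takes the value 1 on exactly those embedded circles on which s is non-bounding. It satisfies Arf(s + PDγ) = Arf(s) + q_s(γ).

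We use Rokhlin's formula in the following form. See [FK] and [KT, §6], and [KT, §9] for the topological case.

> **(R)** Let F be an oriented surface representing a characteristic class in a closed oriented 4-manifold Y. Every spin structure on Y∖F that extends over no meridian disc induces a spin structure on F, whose Arf invariant is ρ([F]).

There is no hypothesis on π₁Y. For the surface of a configuration, the induced structure is that of Section 3. Changing the structure on Y∖F by x ∈ H¹(Y;ℤ/2) changes the induced structure by x|F.

**Proof of (c).** For x ∈ H¹(K;ℤ/2), define a homomorphism

$$\mathrm{Arf}_x:\Omega_2\to\mathbb Z/2,\qquad [M,\psi,s]\mapsto \mathrm{Arf}(s+\psi^*x).$$

Then Arf_x(A) = 1 for all x.

Call (M,ψ,s) *balanced* if its invariant Arf_x does not depend on x. Equivalently, q_s vanishes on

$$V=PD\big(\psi^*H^1(K;\mathbb Z/2)\big)\subset H_1(M;\mathbb Z/2).$$

In that case V is isotropic. Its dimension is the mod 2 rank of ψ_*, so this rank is at most the genus of M. If equality holds, then q_s vanishes on a Lagrangian, and Arf(s) = 0.

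By (R), every embedded representative of ξ in any X_k is balanced and has Arf invariant ρ(ξ). So if f is stably realisable and r(f) = g, then ρ(ξ) = 0.

For the remaining assertions, consider the resolved surface F, which is balanced. Suppose that φ\*x = 0. Then x|F vanishes on the complement of the annuli, so it is dual to ∑ x(a_p)b_p. The circles b_p are disjoint and non-bounding, so

$$0=q_{s_F}\Big(\sum_p x(a_p)\,b_p\Big)=\sum_p x(a_p)=\langle x,m\rangle .$$

Hence m ∈ φ_*H₁(Σ;ℤ/2). By (5) and Lemma 3(i), we can choose s so that

$$[F]=[\Sigma,\varphi,s]+\varepsilon A,\qquad \varepsilon\in\mathbb Z/2 .$$

Applying Arf_x shows that (Σ,φ,s) is balanced, with Arf(s) = ρ(ξ) + ε. In particular r(f) ≤ g. By Proposition 4, it suffices to arrange ε = 0.

If r(f) = g and ρ(ξ) = 0, then Arf(s) = 0, and so ε = 0.

If r(f) < g, then V^⊥/V is a nonzero symplectic space. So q_s(γ) = 1 for some γ ∈ V^⊥ = ker φ_*. By Lemma 3(i), replacing s with s + PDγ changes the bordism class by 0 or A. It changes the Arf invariant, so the change is A. We can thus make ε = 0. ∎

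### The corollaries

**Proof of Corollary B.** The implication 1 ⇒ 2 is trivial, 2 ⇒ 3 is Proposition 2, and 3 ⇒ 1 is Theorem A(b). ∎

**Proof of Corollary C.** Clearly sg(ξ) ≥ h(ξ). Any map Σ → BΠ representing u_*ξ lifts up to homotopy to X, because u is 2-connected. By the Hopf exact sequence π₂X → H₂(X) → H₂(Π), we can add a sphere to the lift so that it represents ξ.

Theorem A now gives sg(ξ) ≤ h(ξ) + 1. It also gives the stated criterion, since sg(ξ) = h(ξ) exactly when some map of genus h(ξ) representing ξ is stably realisable.

An oriented homotopy equivalence preserves w₂, the type, h, r, ξ·ξ and σ. By (1), it also preserves the vanishing of κ. This proves the last assertion. ∎

## 6. Proof of Theorem D

Write λ for the equivariant intersection form. We use three results, valid for good fundamental groups.

- **(T1)** An embedded connected surface with an algebraically dual sphere is homotopic to a locally flat embedding with a geometrically dual immersed sphere. This is [KPRT, Theorem 1.2], since the obstructions there vanish for an embedding.
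- **(T2)** In a connected oriented 4-manifold, let α_i, β_i ∈ π₂ satisfy λ(α_i,α_j) = 0, λ(α_i,β_j) = δ_ij and w₂(β_i) = 0 for all i, j. Then the α_i are represented by disjoint framed locally flat spheres with geometrically dual spheres [PRT, Theorem B].
- **(T3)** A compact 5-dimensional topological s-cobordism is a product [FQ, Theorem 7.1A].

Let F ⊂ X_k realise f, and put G = f_*π₁Σ. Choose g₁,…,g_d that generate Π together with G. Let a_i, b_i be the standard spheres in the k summands. Add d further summands away from F, with standard spheres a′_j, b′_j, and call the result M.

The components of the preimage of F in the universal cover of M are indexed by Π/G. Intersecting with them defines a ℤΠ-linear map

$$\lambda_F:\pi_2M\to\mathbb Z[\Pi/G].$$

The augmentation of λ_F(α) is α·ξ.

For each j, tube F to two oppositely oriented parallel copies of a′_j. Choose the tubes so that the new surface, still called F, satisfies

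$$\lambda_F(b'_j)=g_jG-G .$$

This changes neither the homology class of F nor its map on π₁.

The elements g_jG − G generate the augmentation kernel of ℤ[Π/G] as a ℤΠ-module. Indeed, the elements γ ∈ Π for which γG − G lies in their span form a subgroup containing G and every g_j.

Lift ω to π₂X. We have a_i·ξ = b_i·ξ = 0 and ω·ξ = 1. So we can subtract ℤΠ-combinations of the b′_j from a_i, b_i and ω to obtain classes α_i, β_i and ω′ with

$$\lambda_F(\alpha_i)=\lambda_F(\beta_i)=0,\qquad \lambda_F(\omega')=G .$$

The b′_j are framed, and they pair trivially with one another and with all a_i and b_i. Hence the α_i and β_i satisfy the hypotheses of (T2) in M. For the same reason, λ(α_i,b_l) = δ_il.

The class ω′ is an algebraic dual for F. By (T1), we may assume that F has a geometric dual. Then U = M∖F has fundamental group Π. The exact sequence of the pair of universal covers reads

$$\pi_2U\to\pi_2M\xrightarrow{\lambda_F}\mathbb Z[\Pi/G].$$

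So the α_i and β_i lift to π₂U, with the same intersection numbers. By (T2), the α_i are represented by disjoint framed spheres in U with geometric duals.

Now build a cobordism Z starting at X_d. First attach k trivial 2-handles with belt spheres b_i, so that the new boundary is M. Then attach 3-handles along the spheres α_i. These spheres miss F, so F survives in the other end X′.

Since λ(α_i,b_l) = δ_il, the inclusion X_d → Z is a simple homotopy equivalence. The geometric duals ensure that π₁X′ → π₁Z is an isomorphism. By duality Z is an s-cobordism, and by (T3) it is a product.

Inside Z, the surface F represents the image of ξ and induces the prescribed map to Π. The resulting homeomorphism X′ → X_d therefore carries F to the required embedding. ∎

## 7. Examples

**Example 1: the stable genus function of T²×S².** Let T and S be the classes of the two factors. Then

$$\mathrm{sg}(aT+bS)=\begin{cases}0& \text{if } a=0,\\ 2& \text{if } a\equiv2 \text{ and } b\not\equiv0 \pmod 4,\\ 1&\text{otherwise.}\end{cases}$$

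For a = 0, tube parallel spheres together. For a ≠ 0 we have h = 1, and the class is ordinary when a is odd. So assume that a is even and nonzero.

If b is even, the class is characteristic and ρ = ab/4. This is odd exactly when a ≡ b ≡ 2 mod 4. In that case every map T² → T² of degree a has rank one modulo 2, so Corollary C gives sg = 2.

If b is odd, then w ≠ 0 and H₃(Π) = 0. Every torus f in the class has f\*x = 0 for some x ≠ 0. For any such x, the double cover is again T²×S², and the lift of f has class (a/2)T + bS. By (1), ⟨x, μ(f)⟩ = ab/2. So κ(f) = 0 exactly when 4 divides a.

**Example 2: both values occur for every h.** Let X = ℂP² # n(T²×S²), and let ℓ be the class of a line. The classes

$$\xi_1=2\sum T_i+\ell,\qquad \xi_3=2\sum T_i+3\ell$$

are characteristic, with ρ = 0 and ρ = 1 respectively.

Their common image in H₂(Π) defines twice the standard symplectic form on H¹(Π) = ℤ^{2n}. This forces h ≥ n, and a connected sum of n tori gives h = n. For a representative of genus n, the induced map on H¹ has determinant ±2ⁿ. Its rank modulo 2 is therefore at least n, and equals n by Theorem A(c). Hence sg(ξ₁) = n and sg(ξ₃) = n + 1.

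**Example 3: an obstructed spherical class with finite fundamental group.** Give T² its standard cell structure, with 1-cells a and b. In T²×S², take T = T²×{pt} and S = {p}×S², with p in the open 2-cell. Choose disjoint circles that miss T and project to the loops a² and b². Perform surgery on them with framings that preserve the spin structure. The result is a smooth spin manifold X with Π = (ℤ/2)².

The projection to T² induces a map from X to the 2-skeleton of ℝP^∞×ℝP^∞, under which S is the transverse preimage of p. So PD(S) = u\*(xy) modulo 2, where x, y is the standard basis of H¹(Π;ℤ/2). Thus ξ = 2T + S has type w = xy.

The class (x+y)w = Sq¹(xy) vanishes on H₃(Π;ℤ). In the double cover given by x + y, let T̂ be the full preimage of T, and let S₀, S₁ be the lifts of S. The class ζ = T̂ + S₀ projects to ξ. It is spherical, because the cover has fundamental group ℤ/2 and H₂(ℤ/2) = 0. So ξ is spherical too. But

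$$\zeta\cdot t\zeta=(\hat T+S_0)\cdot(\hat T+S_1)=2 .$$

By (1) and Corollary B, ξ has no π₁-null embedded representative in any X_k, and sg(ξ) = 1. This corrects the remark, made without proof after Theorem 8 of [B2], that the obstruction always vanishes for elementary abelian 2-groups.
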